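\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ep}{\hfill $\Box$}
\newcommand{\Pm}{P_{\max}}

\title{A Short Proof that Interference-Triggered Power Packing\\
is Rate-Optimal under the SINR Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wireless links that share a channel often have to agree on a schedule without
exchanging messages. Chaporkar and Proutiere \cite{cp} showed that they can do so
under the SINR interference model: their Interference-Triggered Power Packing
algorithm almost surely meets any feasible vector of target rates. Their proof
arranges the links in layers and drives the layers through a sequence of
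alternating phases. We give a proof that rests on one short lemma: {\it from an
infeasible allocation, the algorithm can either reach a feasible one, or bring one
more link to full power}. We also make precise what the theorem requires of the
order in which links update.
\end{abstract}

\section{Introduction}

Under the SINR model, the rate of a link depends on the powers of all the
transmitters, and this dependence can be very asymmetric. A link may ruin the rate
of a neighbour while comfortably meeting its own target. Without message passing,
it then has no apparent reason to change its behaviour. The IT-IPB-PP algorithm of
Chaporkar and Proutiere \cite{cp} resolves this by using interference as a signal.
A link may try a random power allocation when it misses its target, and also when
the interference it measures changes noticeably. The main theorem of \cite{cp}
(Theorem 6.2 there) says that this rule finds a feasible allocation whenever there
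is one, provided that every proper group of links can be heard from outside the
group. The optimality results of that paper for general networks, in both rate and
throughput, are derived from it.

To prove the theorem, one has to exhibit a run of the algorithm that ends in a
feasible allocation. The obstacle is that a link loses the right to move once it
is satisfied and has recorded the current interference. The run built in \cite{cp}
therefore keeps a growing family of links oscillating until it covers the network.
This leads to our question:

\medskip
{\it Can convergence be proved without keeping control of the links already
reached?}
\medskip

We show that it can. We switch off links that are at full power until some other
link is able to move. We raise that link to full power, and switch the first ones
back on. The net effect is a change at a single link, so the only quantity to
follow is the number of links at full power. The argument is self-contained, and
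covers all the gains, targets and initial conditions allowed in \cite{cp}.

The plan is the following, with proofs collected in the appendix.\\
(i) Section 2 discusses earlier work and what we take from it.\\
(ii) Section 3 recalls the model and the algorithm.\\
(iii) Section 4 states the lemma, the convergence theorem, and rate-optimality.\\
(iv) Section 5, which the main proof does not use, examines the assumption on the
update sequence.

\section{Related work}

Throughput-optimal scheduling goes back to the centralized policy of Tassiulas and
Ephremides \cite{te}. For interference graphs, adaptive CSMA attains the same
region without messages, see e.g.\ \cite{jw}. For the SINR model this was done in
\cite{cp}, and the proof given there is the only earlier proof of its main theorem
that we know. (A journal version appeared later \cite{cmp}. We have not had access
to it, and our comparisons and numbering refer to \cite{cp}.)

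That proof first moves to a state in which no unsatisfied link can satisfy itself.
It then partitions the links into layers, each of which hears the union of the
preceding ones. Finally it runs phases in which more and more layers alternate
between silence and full power. One must check that the first layer stays
unsatisfied, and that each layer already reached is triggered again in every
phase. The second point is delicate. A link updates once per phase, so the change
it measures includes the opposite moves made by later layers in the previous
phase, and the two contributions may cancel. Our proof has no preparatory stage,
layers or phase invariants, and every signal it uses is a sum of terms of one sign.

We do keep three ideas from \cite{cp}: the reduction to one run of positive
probability, signalling by jumps between silence and full power, and the final
passage from the all-silent state to a feasible allocation. Pushing links to full
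power also appears in the proof of its Theorem 6.1, for a different algorithm.
What we add is the observation that a cascade of switch-offs can be undone by
replaying it in the same order.

Related arguments occur in decentralized learning. Communication-free solvers for
constraint satisfaction are analysed in \cite{dbl}, and in \cite{cl} under a
strong connectivity condition on who senses whom. Assumption (A2) below resembles
that condition, as well as Young's interdependence condition for games
\cite{young}. In \cite{yapy}, a path to a Nash equilibrium is built by increasing
the number of unsatisfied players. Our count of links at full power is a measure
of progress in the same spirit. We use no result from these papers.

\section{Models and Preliminaries}

\subsection{Network model}

There are $N$ links, and a frame has $M$ slots. In slot $m$, link $i$ transmits
with power $p_{im}\in\{0,\Pm\}$. We write $p_i=(p_{im})_m$, and call $p=(p_i)_i$ a
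(binary) allocation. The gain from transmitter $j$ to receiver $i$ is
$g_{ji}\ge0$, and the noise power is $N_0>0$. For link $i$, the interference in
slot $m$, the total interference and the rate are
\[
I_{im}(p)=N_0+\sum_{j\ne i}g_{ji}p_{jm},\qquad
J_i(p)=\sum_{m=1}^M I_{im}(p),\qquad
R_i(p)=\frac1M\sum_{m=1}^M f\Big(\frac{g_{ii}p_{im}}{I_{im}(p)}\Big),
\]
where $f$ is nonnegative and increasing. Concavity of $f$ is not needed. Link $i$
has a target $R_i^t\ge 0$, and is {\it satisfied} if $R_i(p)\ge R_i^t$. An
allocation is {\it feasible} if it satisfies all links.

\medskip\noindent
{\bf Terminology.} A link is {\it full} if it uses power $\Pm$ in every slot, and
{\it silent} if it uses power $0$ in every slot. A silent link gets the lowest
possible rate, $f(0)$. Hence:
\begin{itemize}
\item[(S)] A link with $R_i^t>f(0)$ is unsatisfied whenever it is silent. Any
other link is always satisfied.
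\end{itemize}

\subsection{Interference-Triggered algorithm}

The algorithm has parameters $\alpha_1,\alpha_2\in(0,1)$ and $\delta>0$. Its state
is $(p,L)$, where $L_i$ (written $I_i^{\rm last}$ in \cite{cp}) is the total
interference that link $i$ recorded at its latest update. The initial state is
arbitrary.

\medskip
\noindent\rule{\linewidth}{0.3mm}\\
{\bf IT-IPB-PP algorithm} \cite{cp}. At step $t$, the link $i=s[t]$ is selected.
\begin{itemize}
\item[1.] If $i$ is unsatisfied, it draws $p_i$ uniformly from $\{0,\Pm\}^M$ with
probability $\alpha_1$, and otherwise applies Binary Power Packing.
\item[2.] If instead $i$ is satisfied and $|J_i(p)-L_i|>\delta$, it draws $p_i$
uniformly with probability $\alpha_2$, and otherwise keeps $p_i$.
\item[3.] In the remaining case, it keeps $p_i$.
\item[4.] In all cases, it sets $L_i=J_i(p)$.
\end{itemize}
\vspace{-0.3cm}
\noindent\rule{\linewidth}{0.3mm}
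\medskip

Binary Power Packing switches on slots, least interfered first, until the target
is met, and chooses silence if it cannot be met. We only use the fact that its
output is binary. Note also that $J_i(p)$ does not depend on $p_i$.

\medskip\noindent
{\it Assumptions.} The first concerns the update sequence $s$, and the second the
threshold $\delta$.
\begin{itemize}
\item[(P)] For some $\eta>0$, given any history, each link is selected next with
probability at least $\eta$.
\item[(A2)] For every nonempty proper subset $U$ of the links, some $j\notin U$
has $M\Pm\sum_{i\in U}g_{ij}>\delta$.
\end{itemize}
(A2) is the assumption of the same name in \cite{cp}. (P) is property (P2) of
\cite{cp} in the form used in the proofs there, namely that any link can be
selected from any state, except that we do not require $s$ to be Markov. It holds
for independent Poisson clocks. The wording of (P2) also admits a weaker reading,
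under which the theorem is false; see Section 5.

\medskip\noindent
{\it Moves.} Call link $i$ {\it free} if it is unsatisfied or
$|J_i(p)-L_i|>\delta$. In a {\it move}, we select a link and let it keep its
powers or, if it is free, give it any binary powers we like. The link then records
$L_i=J_i(p)$. Under (P), whatever the history, the algorithm performs a prescribed
move with probability at least
\[
\rho=\eta\,2^{-M}\min(\alpha_1,\alpha_2).
\]
To {\it refresh} is to select every link and let each keep its powers. This takes
$N$ moves, leaves $p$ unchanged, and results in $L=J(p)$.

\section{Convergence and rate-optimality}

The whole argument is contained in the next lemma.

\begin{lemma}\label{lem:step}
Assume (A2), and that some binary allocation $p^\star$ is feasible. From any state
whose allocation is infeasible, at most $4N$ moves lead to an allocation that is
feasible or has one more full link.
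\end{lemma}

The second outcome cannot occur more than $N$ times in a row, which gives the main
theorem of \cite{cp}. Call a state {\it terminal} if $p$ is feasible and $L=J(p)$.
No link is free in such a state, so the algorithm never leaves it.

\begin{theorem}\label{th:main}
Assume (P) and (A2), and that some binary allocation is feasible. Whatever its
initial state, IT-IPB-PP almost surely settles on an allocation $p$ with
$R(p)\ge R^t$. The number $T$ of steps needed to reach a terminal state has finite
mean.
\end{theorem}

The finiteness of $\mathbb E[T]$ is the property on which the queue stability
results of \cite[Section 7]{cp} rely. To state rate-optimality, let
${\cal R}^{\rm sched}$ be the convex hull of the $2^N$ rate vectors given by
binary powers in a single slot, and let $r_{\max}=\max_i f(g_{ii}\Pm/N_0)$. As in
\cite{cp}, we secure (A2) by taking all cross gains positive and $M$ large, so that
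\begin{equation}\label{eq:pair}
M\Pm\, g_{ij}>\delta\qquad\text{for all } i\ne j.
\end{equation}

\begin{corollary}\label{cor:rate}
Assume (P), and let $\epsilon>0$. If $M$ satisfies (\ref{eq:pair}) and
$M\ge (N+1)r_{\max}/\epsilon$, then IT-IPB-PP is $\epsilon$-rate-optimal: it
almost surely achieves every $R^t$ with
$R^t+\epsilon(1,\ldots,1)\in{\cal R}^{\rm sched}$.
\end{corollary}

\section{Update sequences}

Property (P2) of \cite{cp} asks for a stationary ergodic Markov chain with
$\mathbb P[s[t]=i]>0$ for all $i$. If this is read as a condition on the marginals
alone, some transitions may be forbidden. A link can then be forced to update so
often that it never sees a large change, and (A2) no longer implies convergence.

Here is an example. Take $N=3$, $M=2$, $\Pm=N_0=1$, $\delta=2$ and
$f(x)=\log(1+x)$. Let $g_{13}=g_{23}=1$ and $g_{ii}=1$ for all $i$, and let the
four other gains be $2$. Then (A2) holds: for $U=\{1,2\}$ take $j=3$, and
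otherwise take $j\in\{1,2\}\setminus U$. The targets
\[
R^t=\tfrac12\big(\log 2,\ \log\tfrac43,\ \log\tfrac32\big)
\]
are met by $p_1^\star=(1,0)$ and $p_2^\star=p_3^\star=(0,1)$. Let $s$ go from $1$
and from $2$ to $3$, and from $3$ to a uniformly chosen link. This chain is
irreducible and aperiodic. Start with all links full and $L=J(p)$. While link 3 is
full, its rate is at least $\log\frac43>R_3^t$. At most one other link updates
before the first update of link 3, or between two consecutive ones, so
$|J_3(p)-L_3|\le2=\delta$ at all times. Link 3 therefore stays full forever, and
the rate of link 1 never exceeds $\log\frac43<R_1^t$.

In this example link 3 hears links 1 and 2 together, but neither of them alone.
Condition (\ref{eq:pair}) excludes this, and rate-optimality holds under both
readings of (P2):

\begin{proposition}\label{prop:markov}
If (\ref{eq:pair}) holds, then Theorem \ref{th:main} and Corollary \ref{cor:rate}
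remain true when (P) is replaced by the assumption that $s$ is an irreducible
Markov chain on the links, independent of the links' random draws.
\end{proposition}

\section{Conclusion}

The convergence of IT-IPB-PP follows from two facts: a silent link that needs to
transmit is always free, and a rise in interference is detected exactly when an
equal drop would be. Our proof, like the original one, makes no use of the Power
Packing step, and the bound it gives on $\mathbb E[T]$ is exponential in $MN^2$.
It does not explain the much faster convergence seen in the experiments of
\cite{cp}.

\begin{thebibliography}{9}

\bibitem{cp} P. Chaporkar and A. Proutiere. Optimal distributed scheduling in
wireless networks under SINR interference model. arXiv:1305.0384, 2013.

\bibitem{te} L. Tassiulas and A. Ephremides. Stability properties of constrained
queueing systems and scheduling policies for maximum throughput in multihop radio
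networks. {\it IEEE Transactions on Automatic Control}, 37(12), 1992.

\bibitem{jw} L. Jiang and J. Walrand. A distributed CSMA algorithm for throughput
and utility maximization in wireless networks. {\it IEEE/ACM Transactions on
Networking}, 18(3), 2010.

\bibitem{cmp} P. Chaporkar, S. Magn\'usson and A. Proutiere. Optimal distributed
scheduling in wireless networks under the SINR interference model. {\it IEEE/ACM
Transactions on Networking}, 24, 2016.

\bibitem{dbl} K. R. Duffy, C. Bordenave and D. J. Leith. Decentralized constraint
satisfaction. arXiv:1103.3240, 2011.

\bibitem{cl} A. Checco and D. J. Leith. Learning-based constraint satisfaction
with sensing restrictions. arXiv:1210.7156, 2012.

\bibitem{young} H. P. Young. Learning by trial and error. {\it Games and Economic
Behavior}, 65(2), 2009.

\bibitem{yapy} B. Yongacoglu, G. Arslan, L. Pavel and S. Y\"uksel. Paths to
equilibrium in games. {\it NeurIPS}, 2024. arXiv:2403.18079.

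\end{thebibliography}

\appendix

\section*{Proof of Lemma \ref{lem:step}}

Refresh. Then, as long as some link is both free and full, silence one such link.
Let $i_1,\ldots,i_k$ be the links silenced, in this order, and let $U$ be their set.

\medskip\noindent
{\it Case 1: $U$ contains every link.} Give $p_i^\star$ to each link $i$ with
$R_i^t>f(0)$, which is free by (S). These links face no more interference than
under $p^\star$, so they are satisfied. So are the others, by (S).

\medskip\noindent
{\it Case 2: $U$ misses a link.} Then some $j\notin U$ is free. If $U$ is empty,
take any unsatisfied link. Otherwise take the link given by (A2), whose total
interference has dropped by more than $\delta$ since its last update. As the
silencing has stopped, $j$ is not full. Make it full.

Now refresh, and make $i_1,\ldots,i_k$ full again, in the same order. Each $i_r$
is free at its turn, for the same reason as when it was silenced. If it was
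unsatisfied then, it is unsatisfied now, by (S). If not, it had seen a drop of
$M\Pm\sum_{q<r}g_{i_qi_r}>\delta$, and it now sees an equal rise. In the end only
the powers of $j$ have changed, so there is one more full link.

\medskip
Case 1 takes at most $3N$ moves, and Case 2 takes $2N+2k+1\le4N$. \ep

\section*{Proof of Theorem \ref{th:main}}

From any state, at most $N+1$ applications of Lemma \ref{lem:step} give a feasible
allocation, and a refresh then gives a terminal state. This takes at most
$K=4N^2+5N$ moves, which the algorithm performs with probability at least
$\rho^K$, whatever the history. Hence $\mathbb P[T>nK]\le(1-\rho^K)^n$ for all
$n$, and $\mathbb E[T]\le K\rho^{-K}<\infty$.\footnote{Allowing non-binary initial
powers only changes the constants. The one move that may then be impossible is for
an unsatisfied link to keep non-binary powers. In that event, silence the link and
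start the construction again. This happens at most $N$ times.} \ep

\section*{Proof of Corollary \ref{cor:rate}}

Since (\ref{eq:pair}) implies (A2), we only need a feasible allocation. We round a
time-sharing, as in \cite[Lemma 3.1]{cp}. By Carath\'eodory's theorem,
$R^t+\epsilon(1,\ldots,1)$ is a convex combination
$\sum_{\ell=1}^{N+1}\lambda_\ell r^\ell$ of single-slot binary rate vectors. Use
the powers that give $r^\ell$ in $\lfloor M\lambda_\ell\rfloor$ slots, and leave
the remaining slots empty. Link $i$ then has rate at least
\[
\sum_{\ell=1}^{N+1}\Big(\lambda_\ell-\frac1M\Big)r_i^\ell
\ \ge\ R_i^t+\epsilon-\frac{(N+1)r_{\max}}{M}\ \ge\ R_i^t ,
\]
and Theorem \ref{th:main} applies. \ep

\section*{Proof of Proposition \ref{prop:markov}}

By irreducibility, any path of $s$ can be extended with positive probability so as
to visit every link. Along such paths, we let the selected links keep their powers
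unless stated otherwise. In particular, we can still refresh.

Suppose that, after a refresh, a link $u$ jumps from silent to full. Then every
other link $j$ can be made full at its next update. Indeed, powers have only
increased since the refresh, so at that update
$J_j(p)-L_j\ge M\Pm g_{uj}>\delta$. The same holds with silent and full exchanged.

Starting from an infeasible allocation, silence an unsatisfied link, which stays
free by (S). Refresh, make it full, and then make all the others full. If the
result is infeasible, refresh, silence an unsatisfied link and then all the
others, and continue as in Case 1 of the proof of Lemma \ref{lem:step}. In either
case, a last refresh gives a terminal state.

For a given initial state, $(s,p,L)$ is a finite Markov chain, because each $L_i$
is either its initial value or one of the finitely many values of $J_i$. The set
of terminal states is closed and accessible from every state, so it is reached in
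a time of finite mean. The proof of Corollary \ref{cor:rate} is unchanged. \ep

\end{document}
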